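# Mixtures of triangular norms: flexibility in two variables, rigidity in three

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chen recently completed the proof that a convex combination of two distinct continuous t-norms is never associative. We show that this fails for countably many summands. The product t-norm is a countable convex combination of other smooth strict Archimedean copulas, and so is every symmetric copula whose density is $C^2$-close to 1. With a third variable, rigidity holds for any number of summands: no nontrivial mixture of associative copulas is associative as a ternary operation. The same holds for all continuous t-norms when all arities are used. Finally, a typical associative copula is an extreme point of the closed convex hull of the associative copulas, and such extreme points need not be extreme copulas.

## 1. Introduction

A *t-norm* is a commutative, associative, nondecreasing operation on $[0,1]$ with neutral element 1. The associative copulas are exactly the 1-Lipschitz t-norms. Write $\Pi(x,y)=xy$ and $W(x,y)=(x+y-1)_+$.

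**Previous results.** Alsina, Frank and Schweizer [1, Problems 5 and 6] asked whether a convex combination of two distinct t-norms can be a t-norm, and whether $\Pi$ is such a combination of associative copulas. Discontinuous examples exist [3, 4]. For continuous t-norms the answer is no. Ouyang and Fang [9] reduced the problem to the nilpotent and strict cases, Petrík and Sarkoci [11] settled the first, and Chen [2] settled the second.

The underlying question is whether an associative operation can be an average of other associative operations. Since the set of t-norms is not convex, the two-summand theorem does not decide this.

For copulas, the question concerns the closed convex hull $\mathcal H$ of the associative copulas. Šeliga [12] showed that $\mathcal H$ is a proper subset of the Schur-concave copulas and that its extreme points are associative. Trutschnig and Úbeda-Flores [13] showed that $\mathcal H$ is topologically negligible among the Schur-concave copulas.

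A folklore example is also relevant. If $U,a$ are independent and uniform, then so are $U$ and $a-U \bmod 1$. Hence $\Pi$ is an integral of ordinal sums of two copies of $W$. These components are singular and non-Archimedean, and none can occur with positive weight in a decomposition of $\Pi$.

**New results.** Let $\mathcal A$ be the set of copulas $h^{-1}(h(x)h(y))$, where $h$ is an increasing log-concave $C^\infty$ diffeomorphism of $[0,1]$. These are strict t-norms, smooth on the closed square.

**Theorem 1.** *There is $\varepsilon_0>0$ such that every symmetric copula whose density $c$ satisfies $\|c-1\|_{C^2}<\varepsilon_0$ has the form*
$$\sum_{i=1}^\infty\lambda_iA_i,\qquad A_i\in\mathcal A,\quad\lambda_i\ge0,\quad\sum_i\lambda_i=1.$$
*Moreover, $\Pi$ has such a representation with every $A_i\ne\Pi$, and any prescribed member of $\mathcal A\setminus\{\Pi\}$ can be given positive weight.*

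So both problems of [1] have the opposite answer for countable convex combinations, even for smooth strict summands.

A *random t-norm* $T$ is given by a Borel probability measure on the continuous t-norms, with the uniform metric. This includes finite and countable convex combinations. Extend $T$ to $d$ arguments by associativity, and put
$$F_d(x_1,\dots,x_d)=\mathbb E\,T(x_1,\dots,x_d).$$

**Theorem 2.** *Let $T$ be a random associative copula. If $F_3(x,y,z)=F_2(F_2(x,y),z)$ identically, then $T=F_2$ almost surely.*

Thus an Archimedean copula can be a nontrivial mixture of Archimedean copulas in dimension two, and in no higher dimension. Such mixtures are used as statistical models [10].

**Theorem 3.** *Let $T$ be a random continuous t-norm. If $F_{d+1}(x_1,\dots,x_{d+1})=F_2(F_d(x_1,\dots,x_d),x_{d+1})$ identically for all $d\ge2$, then $T=F_2$ almost surely.*

In two variables, the flexibility in Theorem 1 depends on the mass near the corner $(1,1)$. Call an associative copula $A_0$ *rigid* if every random associative copula with mean $A_0$ equals $A_0$ almost surely.

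**Theorem 4.** *An Archimedean copula $A_0$ with additive generator $f_0$ is rigid if*
$$f_0'(1-)<0\qquad\text{and}\qquad\liminf_{t\downarrow0}\frac{A_0(1-t,1-t)-(1-2t)}{t^2}=0.$$
*The rigid copulas are extreme points of $\mathcal H$, and they form a dense $G_\delta$ subset of the associative copulas. The Einstein product $xy/(1+(1-x)(1-y))$ is an extreme point of $\mathcal H$ but not of the set of all copulas.*

Šeliga reformulated the second part of [8, Problem 2.6] as the question whether the extreme points of $\mathcal H$ are exactly the associative extreme copulas (see [13, §1]). Theorem 4 answers this negatively.

One case is not settled here: finitely many summands, at least three, in two variables and outside the scope of Theorem 4. By Theorem 1, any general rigidity proof for that case must use finiteness.

## 2. Preliminaries

We use the following standard facts [5].

- A continuous t-norm is an ordinal sum of Archimedean t-norms on the intervals complementary to its set of idempotents. It equals $\min$ outside the corresponding squares.
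- A continuous Archimedean t-norm has the form $\psi(f(x)+f(y))$. The additive generator $f$ is continuous and strictly decreasing, satisfies $f(1)=0$, and is unique up to a positive factor. The function $\psi$ is its pseudo-inverse.
- This t-norm is a copula exactly when $f$ is convex.

The associative copulas form a compact set in which the Archimedean copulas are dense [6].

For $0<\kappa<1$, fix a smooth concave function $\zeta_\kappa$ on $[0,\infty)$ with $\zeta_\kappa(0)=0$ and $\zeta_\kappa=1$ on $[\kappa,\infty)$. Then $\zeta_\kappa(x)/x$ is smooth and positive, including at $0$.

## 3. Proof of Theorem 1

We introduce an open cone of densities, each of which is an integral of ordinal sums of $W$. We show that a third of the mass of such a density can be replaced by a finite combination from $\mathcal A$, with the remainder staying in the cone. Iteration gives exact representations.

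### 3.1. The cone

Let $X$ be the Banach space of symmetric $c\in C^2([0,1]^2)$ for which $\langle c\rangle=\int_0^1c(x,y)\,dy$ does not depend on $x$. Let $\mathcal P\subset X$ consist of the finite nonnegative combinations of densities of members of $\mathcal A$. Define
$$c^\flat=c-c(0,1),\qquad Dc=\partial_xc-\partial_yc,\qquad Lc=\frac{Dc}{y-x},$$
$$\alpha_c(y)=c(0,y),\qquad\beta_c(x)=c(x,1),\qquad\mu_c(x)=Dc(x,1)-\tfrac12\beta_c'(x).$$
Since $Dc$ vanishes on the diagonal, $L$ is a bounded operator from symmetric $C^2$ functions to continuous functions.

Let $K$ be the set of $c\in X$ such that $c(0,1)=0$ and the continuous functions
$$Lc,\qquad\mu_c,\qquad\frac{\beta_c(x)}x,\qquad\frac{\alpha_c(y)}{1-y}$$
are strictly positive on their closed domains. The set $K$ is open in $\{c\in X:c(0,1)=0\}$.

**Lemma 5.** *There is $g_0\in\mathcal P$ with $-g_0^\flat\in K$.*

*Proof.* Let $Y$ be the closure of the convex cone $\mathcal P+\mathbb R\cdot1$. By openness, it suffices to find $c\in-Y$ with $c^\flat\in K$.

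*Variations of $\Pi$.* Let $\beta$ be smooth with $\beta(0)=0$, and put $w(x)=\beta(x)/x$. Choose $k$ with $k''=-w$ and $k(0)=k(1)=0$. For small $\varepsilon$ of either sign, $h=x+\varepsilon k$ generates a member of $\mathcal A$, equal in $C^4$ to
$$xy+\varepsilon\big(xk(y)+yk(x)-k(xy)\big)+O(\varepsilon^2).$$
Hence
$$t_\beta=\big(k'(x)+k'(y)-k'(xy)-xyk''(xy)\big)^\flat$$
lies in $Y\cap(-Y)$. Direct computation gives $t_\beta(x,1)=\beta(x)$, $t_\beta(0,y)=\int_y^1w$, and
$$Lt_\beta=\frac{w(y)-w(x)}{y-x}+w(xy)+\beta'(xy),\qquad\mu_{t_\beta}=\beta(1)-\beta(x)+(\tfrac12-x)\beta'(x).\tag{1}$$
The choice $\beta(x)=x$ gives an element $t_*$ with $Lt_*=2$ and $\mu_{t_*}\ge-\frac12$.

Now insert $\beta(x)=\min(x,\gamma)$, with $\gamma\ge\frac12$, in the first expression in (1). For $x<y$ and $xy\ne\gamma$, its value is
$$\begin{cases}2,&y\le\gamma,\\[2pt]
2-\dfrac{y-\gamma}{y(y-x)}=\dfrac{2y^2-y+\gamma-2xy}{y(y-x)},&x\le\gamma<y,\\[8pt]
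\big(2-\gamma/(xy)\big)\mathbf 1_{xy<\gamma},&\gamma<x.\end{cases}$$
The second value is at least $2-1/y>0$, and the third is nonnegative because $xy>\gamma^2\ge\gamma/2$. If $xy<\frac14$, the third case does not occur, and the first two values are at least $\frac12-2xy$.

Average $\min(x,\gamma)$ against a smooth probability density for $\gamma$ supported in $[\frac12,\frac12+\eta]$. This gives a smooth $\beta$, and the resulting element $t^\eta=t_\beta$ satisfies
$$Lt^\eta\ge(\tfrac12-2xy)_+,\quad\mu_{t^\eta}\ge(1-2x)_+-\eta,\quad t^\eta(x,1)\ge\tfrac x2,\quad t^\eta(0,y)\ge\tfrac{1-y}2.\tag{2}$$

*A variation of $W$.* Now let $k''(x)=1+4x$ and $k(1)=k'(1)=0$. Put $f_\varepsilon=1-x+\varepsilon k$, with $\varepsilon>0$. On the compact set $R=\{xy\ge\frac14\}$ we have $x+y\ge1$, so strict convexity gives $f_\varepsilon(x)+f_\varepsilon(y)<f_\varepsilon(0)$. The copula generated by $f_\varepsilon$ therefore exceeds some $\kappa>0$ on $R$. Near $R$ it agrees with the member of $\mathcal A$ generated by $h=\zeta_\kappa e^{-f_\varepsilon}$. Let $a_\varepsilon$ be the density of that member.

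By the implicit function theorem, the copula equals
$$x+y-1+\varepsilon\big(k(x+y-1)-k(x)-k(y)\big)+O(\varepsilon^2)$$
in $C^4(R)$. Thus $a_\varepsilon/\varepsilon=1+4(x+y-1)+O(\varepsilon)$ in $C^2(R)$. For a small fixed $\varepsilon$, the element $c_1=t_*-a_\varepsilon/\varepsilon$ of $-Y$ has $Lc_1>0$ on $R$ and $\mu_{c_1}>0$ on $[\frac14,1]$.

*Conclusion.* By compactness, we can choose $N$ so large that
$$Lc_1+N(\tfrac12-2xy)_+>0,\qquad\mu_{c_1}+N(1-2x)_+>0$$
everywhere, and $N/2$ exceeds the Lipschitz constants of $\alpha_{c_1}$ and $\beta_{c_1}$. By (2), $(c_1+Nt^\eta)^\flat\in K$ for small $\eta$. ∎

### 3.2. Ordinal sums of $W$

Let $\sigma_{a,b}$ be the uniform measure of mass $b-a$ on the segment from $(a,b)$ to $(b,a)$. Let $\Sigma_r=\{0<a_1<\dots<a_r<1\}$, and put $a_0=0$ and $a_{r+1}=1$. For $\mathbf a\in\Sigma_r$, the measure
$$O_{\mathbf a}=\sum_{i=0}^r\sigma_{a_i,a_{i+1}}$$
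is that of an ordinal sum of copies of $W$.

Consider weights $\rho_r\ge0$ on $\Sigma_r$, $r\ge1$, with finite total mass. Their *data* are the density $\alpha$ of the first point $a_1$, the density $\beta$ of the last point $a_r$, and the sum $m$ of the densities of the pairs $(a_i,a_{i+1})$, $1\le i<r$. Each is summed over $r$ and extended by zero. Then
$$\sum_r\int\rho_rO_{\mathbf a}\,d\mathbf a=\int\alpha(b)\sigma_{0,b}\,db+\int\beta(a)\sigma_{a,1}\,da+\iint m(a,b)\sigma_{a,b}\,da\,db.\tag{3}$$
The right side has a symmetric density, given almost everywhere on $x\le y$ by
$$\alpha(x+y)+\beta(x+y-1)+\int_{(x+y-1)_+}^xm(a,x+y-a)\,da.\tag{4}$$

**Lemma 6.** *Every $c\in K$ is the density of a measure (3), with continuous positive weights $\rho_r$ whose data are $\alpha_c$, $\beta_c$ and $m=Dc$ on $\{a<b\}$. In particular, $c\ge0$.*

*Proof.* Integration along antidiagonals shows that $c$ is given by (4) with these three functions. The marginal of $\sigma_{a,b}$ is Lebesgue measure on $[a,b]$, so for $0<x<1$,
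$$\langle c\rangle=\int_x^1\alpha+\int_0^x\beta+\int_0^x\!\!\int_x^1m(a,b)\,db\,da.$$
Differentiating gives
$$n(x):=\alpha(x)+\int_0^xm(a,x)\,da=\beta(x)+\int_x^1m(x,b)\,db.$$
Consider the increasing Markov chain with initial measure $\alpha(x)\,dx$ which moves from $a$ to $b$ with density $m(a,b)/n(a)$, and stops at $a$ with probability $\beta(a)/n(a)$. It stops almost surely, because $\beta/n$ has a positive lower bound on $[a_1,1]$. Its paths have densities
$$\rho_r(\mathbf a)=\alpha(a_1)\,\frac{\beta(a_r)}{n(a_r)}\prod_{i=1}^{r-1}\frac{m(a_i,a_{i+1})}{n(a_i)}.$$

Put $Pu(b)=\int_0^bu(a)m(a,b)/n(a)\,da$. The density of visits is $\nu=\sum_{k\ge0}P^k\alpha$. Since $n=\alpha+Pn$, we have $\nu\le n$ and $n-\nu=P(n-\nu)$. Integration gives $\int(n-\nu)\beta/n=0$. Thus $\nu=n$ almost everywhere, and then everywhere because $\nu=\alpha+P\nu$. The last point therefore has density $\nu\beta/n=\beta$, and consecutive pairs have total density $m$. ∎

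### 3.3. Smoothing ordinal sums

For $\delta>0$, fix a smooth convex $\varphi=\varphi_\delta$ with $\varphi(w)=0$ for $w\le-\delta$ and $\varphi(w)=w$ for $w\ge\delta$. Then $\varphi''$ is a probability density on $[-\delta,\delta]$.

Smoothing leaves a boundary layer that is not small in $C^1$. The next lemma computes it. The functional $\mu_c$ is designed to account for this layer.

**Lemma 7.** *Let $0\le\rho\in C_c^\infty(\Sigma_r)$ have data $\tilde\alpha,\tilde\beta,\tilde m$, and let $\tilde c$ be the smooth density (4). Put*
$$e_\delta(x,y)=\int\Big[\tilde\beta\big(x-\varphi(1-y+w)\big)-\tilde\beta\big(x-(1-y+w)\big)\Big]\varphi''(w)\,dw.$$
*There are $g_\delta\in\mathcal P$ such that, as $\delta\to0$,*
$$g_\delta(x,y)=\tilde c(x,y)+e_\delta(x,y)+e_\delta(y,x)+o(1)\quad\text{in }C^2([0,1]^2).$$

*Proof.* **Step 1: Archimedean approximants.** Put $\ell_i=a_{i+1}-a_i$. Choose $\kappa>0$ with all $\ell_i>8\kappa$ on the support of $\rho$. Let $\delta\le\kappa/2$ and $\zeta=\zeta_\kappa$. Define
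$$p(x)=x+\delta\log\zeta(x),\qquad q=p^{-1},\qquad Z(x)=e^{x/\delta}\zeta(x).$$
The function $q:\mathbb R\to(0,\infty)$ is smooth, increasing and convex, with $q(w)=w$ for $w\ge\kappa$. The function $Z$ is smooth on $[0,\infty)$, with $Z(0)=0$ and $Z'>0$, and $q(w)=Z^{-1}(e^{w/\delta})$.

Set $q_0=q$ and $q_i=\varphi$ for $i\ge1$. For large $M$, let
$$\psi_{\mathbf a}(s)=\sum_{i=0}^rq_i(\ell_i-M^is).$$
This function is smooth and convex, with negative derivative, $\psi_{\mathbf a}(0)=1$ and $\psi_{\mathbf a}(\infty)=0$. The function $h=\exp(-\psi_{\mathbf a}^{-1}/\delta)$ equals $e^{-\ell_0/\delta}Z$ near zero. Hence it generates a copula $A_{\mathbf a}\in\mathcal A$ that depends smoothly on $\mathbf a$. By Riemann sums, the density of $\int\rho A_{\mathbf a}\,d\mathbf a$ lies in the $C^2$ closure $\overline{\mathcal P}$.

The measure of $A_{\mathbf a}$ is the image of $\psi_{\mathbf a}''(s+t)\,ds\,dt$ on $[0,\infty)^2$ under $(\psi_{\mathbf a}(s),\psi_{\mathbf a}(t))$, as one checks on quadrants (compare [7]). After rescaling, the mixture is $\sum_{j=0}^r\nu_{j,M}$, where $\nu_{j,M}$ is the image of
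$$\rho(\mathbf a)\,q_j''(\ell_j-s-t)\,d\mathbf a\,ds\,dt\qquad(s,t\ge0)\tag{5}$$
under
$$(U,V)=(u(s),u(t)),\qquad u(s)=\sum_iq_i(\ell_i-M^{i-j}s).$$
For $s>0$ we have $u(s)\to a_j+q_j(\ell_j-s)$ as $M\to\infty$. So $\nu_{j,M}$ converges weakly to the image $\nu_j$ of (5) under the limiting map.

**Step 2: the limit $M\to\infty$, with $\delta$ fixed.** We show that the densities of $\nu_{j,M}$ are bounded in every $C^k([0,1]^2)$. By the Arzelà–Ascoli theorem, each $\nu_j$ then has a smooth density, and the density of $\sum_j\nu_j$ lies in $\overline{\mathcal P}$.

We use a standard fact. Suppose that a family of maps into $\mathbb R^2$ and a family of weights are bounded in $C^\infty$, that the weights are supported in a fixed compact set, and that the maps are uniformly submersive on those supports. Then the image densities are bounded in $C^\infty$. To see this, lift the two coordinate vector fields and integrate by parts repeatedly in the Fourier transform.

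Choose a smooth $\chi$ with values in $[0,1]$, equal to 1 on $(-\infty,\kappa]$ and to 0 on $[2\kappa,\infty)$. On the support of (5), $s+t\ge7\kappa$. Hence the three factors
$$\chi(s),\qquad\chi(t),\qquad(1-\chi(s))(1-\chi(t))$$
sum to 1 there, and they split (5) into two side parts and a central part. Put $\theta=\sum_{i<j}M^{i-j}$, which tends to 0.

*Central part.* Here $s,t\ge\kappa$, so the terms of $u$ with $i>j$ vanish for large $M$. If $j\ge1$, then
$$U=a_{j+1}-(1+\theta)s,\qquad V=a_{j+1}-(1+\theta)t,$$
and the fact applies. If $j=0$, this part does not depend on $M$. For each $\mathbf a$, its density is the smooth function $\partial_x\partial_yZ^{-1}(Z(x)Z(y)e^{-\ell_0/\delta})$, multiplied by a smooth cutoff that vanishes when $x$ or $y$ exceeds $\ell_0-\kappa$.

*Side parts.* By symmetry, consider the factor $\chi(s)$. Here $s\le2\kappa$ and $t\ge5\kappa$, so
$$U=a_{j+1}-(1+\theta)s+\sum_{i>j}\varphi(\ell_i-M^{i-j}s),\qquad V=a_j+q_j(\ell_j-t)-\theta t.$$
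If $j\ge1$, the field $\xi_1=\partial_{a_j}-\partial_t$ satisfies $\xi_1U=0$ and $\xi_1V=1+\theta$. If $j=0$, use $V$ as a coordinate in place of $t$, and take $\xi_1=\partial_V$. The factor $q''(\ell_0-s-t)\,dt$ becomes
$$-\partial_s\partial_V\,Z^{-1}(e^{-s}Z(V))\,dV.$$
This is smooth up to $V=0$ and vanishes for $V\ge3\kappa$. Extend it smoothly, with a cutoff, to $V<0$. This does not change the image measure on the unit square.

It remains to find a direction that moves $U$. If $j=r$, use $\partial_s$. If $j<r$, put $\sigma=M^{r-j}s$ and $\xi_2=\sum_{i=j+1}^r\partial_{a_i}$, and split the weight smoothly between $\sigma>2$ and $\sigma<3$.

- On $\sigma>2$, freeze $s$. In the remaining variables, the maps and weights are bounded in $C^\infty$, uniformly in $s$ and $M$, and $\xi_2U=1$. Apply the fact and then integrate over $s$.
- On $\sigma<3$, use $\sigma$ in place of $s$. For large $M$,
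$$U=a_r+\varphi(1-a_r-\sigma)-\theta'\sigma,\qquad\theta'=\sum_{i<r}M^{i-r}.$$
The maps and weights are bounded in $C^\infty$, and $(\xi_2-\partial_\sigma)U=1+\theta'$.

When $s$ or $\sigma$ is used as a variable, extend the weight to negative values with a smooth cutoff. Such values give $U>1$, so they do not affect the square. This proves the bounds.

**Step 3: the limit $\delta\to0$.** For $j\ge1$, use $w=\ell_j-s-t$ in place of $t$, and write $(U,V)=(y,x)$.

*Middle blocks, $1\le j<r$.* Let $m_j$ be the density of $(a_j,a_{j+1})$. The $\chi(s)$ part and the central part of $\nu_j$ have densities
$$\int\!\!\int_0^\infty\chi(s)\,m_j\big(x-\varphi(s+w),\,y+s\big)\,\varphi''(w)\,ds\,dw,$$
$$\int\!\!\int_0^\infty(1-\chi(s))(1-\chi(y-x+s))\,m_j(x-s-w,\,y+s)\,\varphi''(w)\,ds\,dw.$$
Both converge in $C^\infty$ as $\delta\to0$, as does the mirror image of the first. The limit of their sum is the density of $\iint m_j\sigma_{a,b}\,da\,db$.

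*Top block, $j=r$.* The same change of variables gives the density
$$\int\tilde\beta(x+y-1-w)\varphi''(w)\,dw+\chi(1-y)e_\delta(x,y)+\chi(1-x)e_\delta(y,x).$$
The first term tends to $\tilde\beta(x+y-1)$ in $C^\infty$. The factors $\chi$ can be dropped, since $e_\delta(x,y)=0$ for $1-y\ge2\delta$.

*Bottom block, $j=0$.* The distribution function of $\nu_0$ is
$$G(x,y)=\int\tilde\alpha(b)\,q\big(p(x\wedge b)+p(y\wedge b)-b\big)\,db.$$
We show that its density tends to $\tilde\alpha(x+y)$ in $C^\infty$. By symmetry, three regions suffice.

(a) For $x,y\ge\kappa$, the density is $(\tilde\alpha*q'')(x+y)$. Since $q(w)\to w_+$, the probability densities $q''$ converge weakly to the point mass at zero.

(b) For $x,y\le\kappa$, the integrand is $\tilde\alpha(b)Z^{-1}(Z(x)Z(y)e^{-b/\delta})$. The argument of $Z^{-1}$ has $C^k$ norm $O(\delta^{-k}e^{-6\kappa/\delta})$. On $[0,\kappa]$ we have $Z'\ge\text{const}>0$ and $|Z^{(k)}|\le C_k\delta^{-k}Z'$. So each derivative of $Z^{-1}$ is bounded by a power of $1/\delta$. Hence $G\to0$ in $C^\infty$, as required.

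(c) For $y\le\kappa\le x$, the value $q(p(x\wedge b)+p(y)-b)$ exceeds $z>0$ exactly when $z<y$ and $b<x+p(y)-p(z)$. With $\Lambda(v)=\int_{-\infty}^v\tilde\alpha$ and $z=\lambda y$, this gives
$$G(x,y)=y\int_0^1\Lambda\Big(x+(1-\lambda)y+\delta\log\frac{\zeta(y)}{\zeta(\lambda y)}\Big)\,d\lambda.$$
The logarithm is $-\log\lambda$ plus a smooth function of $(\lambda,y)$, and all derivatives of $\Lambda$ are bounded. By dominated convergence, $G\to\int_x^{x+y}\Lambda$ in $C^\infty$. The mixed derivative of the limit is $\tilde\alpha(x+y)$.

Summing over the blocks and using Step 2 proves the lemma. ∎

### 3.4. Exhaustion

**Lemma 8.** *Given $c\in K$ and $\eta>0$, there is $g\in\mathcal P$ such that $g(0,1)<\eta$, $c-g^\flat\in K$, and $\langle c-g^\flat\rangle\le\frac23\langle c\rangle$.*

*Proof.* Take $\rho_r,\alpha,\beta,m$ from Lemma 6, and write $m_1(x)=Dc(x,1)$. We have $m_1>0$ on $[0,1)$, $\beta'<2m_1$, $\beta(0)=0$ and $\int\beta=\langle c\rangle$. There is $\tilde\beta\in C_c^\infty(0,1)$ with
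$$0\le\tilde\beta\le\tfrac12\beta,\qquad\int\tilde\beta>\tfrac13\langle c\rangle,\qquad\tilde\beta'\le\tfrac32m_1.\tag{6}$$
To construct it, take $(\beta/2-\tau)_+$ for small $\tau>0$, and multiply by a nonincreasing cutoff that equals 1 except near $x=1$ and vanishes close to 1. The product has compact support in $(0,1)$ and derivative at most $m_1$ almost everywhere. A sufficiently fine mollification satisfies (6).

By Dini's theorem, there are $\hat\rho_r\in C_c^\infty(\Sigma_r)$, only finitely many nonzero, with $0\le\hat\rho_r\le\rho_r$, whose last-point density $\hat\beta$ is at least $\frac34\beta$ on the support of $\tilde\beta$. Put
$$\tilde\rho_r=\hat\rho_r\,\tilde\beta(a_r)/\hat\beta(a_r)\le\tfrac23\rho_r.$$
These weights have last-point density $\tilde\beta$. Their other data satisfy $\tilde\alpha\le\frac23\alpha$ and $\tilde m\le\frac23m$, and $\tilde m$ has compact support in $\{0<a<b<1\}$.

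Apply Lemma 7 to each $\tilde\rho_r$ and add the results. The function $e_\delta$ is supported in the strip $S_\delta$ where $1-y\le2\delta$ and $x$ is within $3\delta$ of the support of $\tilde\beta$. For small $\delta$, this strip stays a fixed distance from the diagonal, the edge $x=0$ and the support of $\tilde m$. Since $\tilde c(0,1)=0$, we get $g_\delta(0,1)\to0$. On $x\le y$ we therefore have
$$c_\delta:=c-g_\delta^\flat=c-\tilde c-e_\delta+o(1)\quad\text{in }C^2.$$

Differentiating the definition of $e_\delta$ gives $e_\delta=O(\delta)$, $\partial_xe_\delta=O(\delta)$, and
$$De_\delta=\omega(y)\tilde\beta'(x)+O(\delta),\qquad\omega(y)=\int\big(1-\varphi'(1-y+w)\big)\varphi''(w)\,dw.$$
Here $0\le\omega(y)\le\omega(1)=\frac12$.

We check the conditions defining $K$ for small $\delta$. Off $S_\delta$, we have $Lc_\delta\ge\frac13Lc-o(1)>0$. On $S_\delta$, (6) gives
$$Dc_\delta=m_1(x)-\omega(y)\tilde\beta'(x)+o(1)\ge\tfrac14m_1(x)-o(1)>0.$$
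On the top edge,
$$\mu_{c_\delta}=m_1-\tfrac12\tilde\beta'-\tfrac12(\beta'-\tilde\beta')+o(1)=\mu_c+o(1)>0.$$
The two edge functions of $c_\delta$ vanish at the corner $(0,1)$, and they converge in $C^1$ to $\alpha-\tilde\alpha\ge\alpha/3$ and $\beta-\tilde\beta\ge\beta/2$. Thus $c_\delta\in K$.

Finally, $\langle c_\delta\rangle\to\langle c\rangle-\int\tilde\beta<\frac23\langle c\rangle$. ∎

*Proof of Theorem 1.* Let $\mathcal P_\infty$ consist of the countable combinations of densities from $\mathcal A$ with nonnegative summable weights. Given $c\in K$, iterate Lemma 8 with $\eta=2^{-i}$ at step $i$. The remainders are nonnegative and their masses tend to zero. Hence $c=\sum_{i\ge1}g_i^\flat$ in $L^1$, with $\sum_ig_i(0,1)\le1$. Since $1\in\mathcal P$, it follows that
$$K+1\subset\mathcal P_\infty.$$

Take $g_0$ from Lemma 5. By openness, there is $\tau>0$ such that $(u-g_0)^\flat\in K$ whenever $u\in X$ and $\|u\|_{C^2}<\tau$. Adding $1$, $g_0$ and the nonnegative constant $\tau+u(0,1)$ gives
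$$u+N\in\mathcal P_\infty,\qquad N=1+\tau+g_0(0,1).$$
So $\mathcal P_\infty$ contains the ball in $X$ of radius $\varepsilon_0=\tau/N$ about 1. For a copula density, the weights sum to 1. Integration gives the first assertion.

Given $A\in\mathcal A\setminus\{\Pi\}$, apply this to the copula $(\Pi-\lambda A)/(1-\lambda)$ for small $\lambda>0$. We obtain a representation of $\Pi$ in which $A$ has positive weight. Cancel the terms equal to $\Pi$, whose total weight is at most $1-\lambda$, and renormalize. ∎

## 4. Proofs of Theorems 2 and 4

We start with a reduction that also serves for Theorem 3. The function $F_3$ is symmetric, so the identity $F_3=F_2(F_2,\cdot)$ makes $F_2$ a continuous t-norm. Since $T(e,e)\le e$, each idempotent of $F_2$ is almost surely an idempotent of $T$. Using a countable dense set of idempotents, this holds for all of them simultaneously. Restricting to the countably many summands of $F_2$ and rescaling, *we may assume that $F_2$ is Archimedean.*

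The next proof uses the boundary velocity $-1/f'$, which also appears in [2]. The third variable gives access to its second moment.

**Proposition 9.** *Let $A$ be a random associative copula whose mean $A_0$ is an Archimedean copula with generator $f_0$. Suppose that $y_n\uparrow1$, $\tau_n=f_0(y_n)>0$, and*
$$\mathbb E\,A(u,y_n,y_n)\le A_0(u,y_n,y_n)+o(\tau_n^2)$$
*uniformly in $u$. Then $A=A_0$ almost surely.*

*Proof.* For any associative copula $A$, put $S_n(x)=A(x,y_n)$ and $\Delta_n(x)=x-S_n(x)$. Both functions are continuous and nondecreasing, and $0\le\Delta_n\le1-y_n$. Define
$$I_n(x)=\int_0^x\big[\Delta_n(u)-\Delta_n(S_n(u))\big]\,du=\int_0^x\big[u-2A(u,y_n)+A(u,y_n,y_n)\big]\,du.$$
A superscript 0 refers to $A_0$. The hypotheses give
$$\mathbb E\Delta_n=\Delta_n^0,\qquad\mathbb EI_n\le I_n^0+o(\tau_n^2).\tag{7}$$

*An exact inequality.* We claim that
$$I_n(x)\ge\tfrac12\Delta_n(S_n(x))^2.\tag{8}$$
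For $0<\eta<\Delta_n(S_n(x))$, let $x_\eta=\max\{u:\Delta_n(u)\le\eta\}$. Then $x_\eta+\eta\le S_n(x)+\Delta_n(x)=x$. Every $u\in(x_\eta,x_\eta+\eta]$ has $\Delta_n(u)>\eta$, hence $S_n(u)<x_\eta$, and so
$$\Delta_n(S_n(u))\le\eta<\Delta_n(u).$$
The set of $u\le x$ satisfying these two inequalities thus has measure at least $\eta$. Integration over $\eta$ proves (8).

*Asymptotics for a fixed $A$.* If the idempotents accumulate at 1, put $v=0$. Otherwise, let $e$ be the largest idempotent below 1. Let $f$ generate the summand on $[e,1]$, with convex pseudo-inverse $\psi$. Put $v=0$ on $[0,e]$ and $v(x)=|\psi'(f(x)+)|$ on $(e,1)$. The function $v$ is nondecreasing. Write
$$Q_x(v)=\tfrac12v(x)^2+\tfrac12\sum_{0\le u<x}\big(v(u+)-v(u)\big)^2.$$

Fix $x<1$. If $v(x)=0$, then $\Delta_n(x)=I_n(x)=0$ for large $n$. Otherwise, with $\tau=f(y_n)$,
$$\Delta_n(x)/\tau\to v(x),\qquad I_n(x)/\tau^2\to Q_x(v).\tag{9}$$
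The first limit is the definition of $v$. For the second, substitute $u=\psi(s)$ and express the second difference of $\psi$ through the measure $\psi''$:
$$I_n(x)=\int_{(f(x),\infty)}\psi''(dr)\int_{f(x)}^r\big(\tau-|r-s-\tau|\big)_+|\psi'(s)|\,ds.$$
After division by $\tau^2$, the inner integral is at most $v(x)$ and tends to $|\psi'(r-)|$. Stieltjes integration by parts gives $\int_{(f(x),\infty)}|\psi'(r-)|\,\psi''(dr)=Q_x(v)$.

*Averaging.* Fix $0<z<z'<1$ and put $B_n=\Delta_n(z)/\tau_n$. For large $n$ we have $S_n(z')\ge z$ for every $A$. By (7), (8), and (9) for $A_0$, the sequence $B_n$ is bounded in $L^2$. Pass to a subsequence converging weakly to some $B\ge0$.

Let $\bar v=v/v(z)$ on $[0,z]$, with the convention $0/0=0$. For $x\le z$, (9) gives the pointwise limits
$$\Delta_n(x)/\Delta_n(z)\to\bar v(x),\qquad\sqrt{I_n(x)}/\Delta_n(z)\to\sqrt{Q_x(\bar v)}.$$
Weak $L^2$ convergence is preserved under multiplication by a bounded, pointwise convergent sequence. Apply this to the first ratio, which lies in $[0,1]$, and to truncations of the second. With $w=B\bar v$, equation (7) and weak lower semicontinuity of the norm give
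$$\mathbb E\,w(x)=v^0(x),\qquad\mathbb E\,Q_x(w)\le Q_x(v^0)\qquad(x\le z).$$

By dominated convergence, each jump of $v^0$ is the mean of the corresponding jump of $w$. By Jensen's inequality, the expected jump sum in $Q_x(w)$ is at least the jump sum in $Q_x(v^0)$. Hence
$$\mathbb E\,w(x)^2\le v^0(x)^2=(\mathbb E\,w(x))^2.$$
So almost surely $w(x)=v^0(x)>0$ for all rational $x\in(0,z]$. Therefore $e=0$, and $f'$ is proportional to $f_0'$ almost everywhere on $(0,z)$. Letting $z\uparrow1$ gives $A=A_0$. ∎

*Proof of Theorem 2.* After the reduction above, Proposition 9 applies with no error term. ∎

*Proof of Theorem 4.* Let $\mathbb EA=A_0$ and $y=1-t$. Put $d_A(t)=A(y,y)-(1-2t)\ge0$. Monotonicity and the Lipschitz property give
$$A(u,1-2t)\le A(u,y,y)\le A(u,1-2t)+d_A(t).$$
Since $\mathbb E\,d_A=d_{A_0}$, it follows that
$$\mathbb EA(u,y,y)\le A_0(u,y,y)+d_{A_0}(t).$$
Convexity gives $f_0(y)\ge|f_0'(1-)|\,t$. Hence Proposition 9 applies along a sequence realizing the lower limit, and $A_0$ is rigid.

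By compactness, $\mathcal H$ is the set of means of random associative copulas. Thus rigid copulas are extreme points of $\mathcal H$.

Replacing a convex generator by its chord on $[1-\eta,1]$ produces a rigid copula, which tends to the original one as $\eta\to0$. So the rigid copulas are dense. For each $k$, the laws with associative mean and $\mathbb E\|A-\mathbb EA\|_\infty\ge1/k$ form a compact set, and so do their means. The nonrigid copulas are the union of these sets of means. This proves the $G_\delta$ assertion.

The Einstein product has the convex generator $\log((2-x)/x)$, whose derivative at 1 is $-2$, and it has $d_{A_0}(t)=2t^3/(1+t^2)$. It is therefore rigid. Its density is positive and continuous in the open square. Adding and subtracting a small compactly supported function with zero marginals shows that it is not an extreme copula. ∎

## 5. Proof of Theorem 3

By the reduction in Section 4, assume that $T_0=F_2$ is Archimedean, with generator $f_0$. The $T_0$-powers of each $y<1$ tend to zero, and they are the means of the $T$-powers. Taking $y$ rational shows that $T$ is almost surely Archimedean.

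Fix $y\in(0,1)$ with $\tau=f_0(y)<1$. Let $g$ be the generator of $T$ normalized by $g(y)=\tau$. It depends measurably on $T$, because $g(x)/g(y)$ is the limit, as $z\uparrow1$, of the ratio of the numbers of $T$-factors $z$ needed to fall below $x$ and below $y$.

Write $|\cdot|$ for Lebesgue measure on $(0,1)$. With $k$ copies of $y$,
$$T(x,y,\dots,y)=\big|\{u:g(u)-g(x)>k\tau\}\big|.$$
So the hypothesis gives, for $0<x\le1$ and $k\ge0$,
$$\mathbb E\big|\{u:g(u)-g(x)>k\tau\}\big|=\big|\{u:f_0(u)-f_0(x)>k\tau\}\big|.\tag{10}$$

Take $x=1$, and let $U$ be uniform and independent of $T$. Then $\lceil g(U)/\tau\rceil$ and $\lceil f_0(U)/\tau\rceil$ have the same law. Therefore
$$\Big|\mathbb E\int_0^1e^{-g}-\int_0^1e^{-f_0}\Big|\le\tau.\tag{11}$$

Next subtract (10) at $x$ from (10) at 1, sum over $k$, and multiply by $\tau$. The quantity
$$\tau\cdot\#\{k\ge0:g(u)-g(x)\le k\tau<g(u)\}$$
differs from $\min(g(u),g(x))$ by at most $\tau$. Consequently the function
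$$\Phi_g(x)=\int_0^1\min(g(u),g(x))\,du=xg(x)+\int_x^1g$$
satisfies $|\mathbb E\Phi_g-\Phi_{f_0}|\le2\tau$. The inversion formula
$$g(x)=\frac{\Phi_g(x)}x-\int_x^1\frac{\Phi_g(u)}{u^2}\,du$$
now gives
$$|\mathbb Eg(x)-f_0(x)|\le4\tau/x.\tag{12}$$

The function
$$R=e^{-g}-e^{-f_0}+e^{-f_0}(g-f_0)$$
is nonnegative by convexity of the exponential. By (11) and (12),
$$\mathbb E\int_\tau^1R\le2\tau+4\tau\log(1/\tau).$$
Let $y\uparrow1$, so that $\tau\to0$. Along a subsequence, $R\to0$ for almost every pair $(T,u)$. Strict convexity then gives $g(u)\to f_0(u)$ for those pairs. For a fixed $T$, all the functions $g$ are multiples of one continuous generator. That generator is therefore almost surely proportional to $f_0$, and $T=T_0$. ∎
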